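\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ {\bf Step #1.}}

\begin{document}

\title[Controllability of the semiclassical NLS with vacuum]{On the global approximate controllability of semiclassical Schr\"odinger equations between states with vacuum}
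\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semiclassical cubic Schr\"odinger equation on $\T^d$, with two bilinear controls if $d=1$ and three if $d\ge2$. Coron, Xiang and Zhang proved approximate controllability of the observables for $d=1$ and positive densities. We allow arbitrary vacuum in any dimension, and control the amplitude in $L^p$, $p<\infty$, and the velocity in $H^k$, in any time and uniformly for $\hbar\in(0,1]$. On the circle we determine exactly which densities can be approached in $H^k$ in the WKB regime. For fixed $\hbar$ and $d\ge2$, we prove approximate controllability in $H^s$, $s>d/2$, between any two states of equal mass. This removes the nonvanishing assumption from a recent theorem of Nersesyan.
\end{abstract}

\maketitle

\section{Introduction}

We study the controllability, between states whose densities may vanish, of the equation
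\begin{equation}\label{nls}
\left\{\begin{array}{l}
\displaystyle i\hbar\pa_t\psi^\hbar=-\frac{\hbar^2}2\Delta\psi^\hbar+\bigl(F^\hbar+|\psi^\hbar|^2-1\bigr)\psi^\hbar,\qquad (t,x)\in[0,T]\times\T^d,\\[4pt]
\psi^\hbar|_{t=0}=a^0(x;\hbar)\exp\bigl(iS^0(x;\hbar)/\hbar\bigr).
\end{array}\right.
\end{equation}
Here $\T=\R/2\pi\Z$, $\hbar\in(0,1]$, the amplitude $a^0$ is complex, the phase $S^0$ is real, and the real potential $F^\hbar$ is the control. If $\psi^\hbar=a^\hbar e^{iS^\hbar/\hbar}$, the quantum density and momentum are given by, and satisfy,
\begin{equation}\label{obs}
\rho^\hbar=|a^\hbar|^2,\qquad J^\hbar=\rho^\hbar\nabla S^\hbar+\hbar\im(\overline{a^\hbar}\nabla a^\hbar),\qquad \pa_t\rho^\hbar+\dv J^\hbar=0 .
\end{equation}
As $\hbar\to0$, the pair $(\rho^\hbar,\nabla S^\hbar)$ formally tends to a solution of the compressible Euler system. Grenier \cite{Gr} justified this limit as long as the Euler solution is smooth.

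For $d=1$, Coron, Xiang and Zhang \cite[Theorem 1.1]{CXZ} proved that a control $F_0+\hbar F_1$ with values in ${\rm span}\{\cos x,\sin x\}$ brings the first two terms of the expansions of $\rho^\hbar$ and $\pa_xS^\hbar$ close to prescribed values, in any time $T>0$. Their initial and final densities are strictly positive, and they ask in \cite[Remark 2.1]{CXZ} what happens when these densities have zeros. Our aim is to answer this question, for arbitrary zero sets.

We use the control space
\[
E={\rm span}\Bigl\{\cos x_1,\ \sin x_1,\ \sum_{j=2}^d\cos(jx_1+x_j)\Bigr\},
\]
which is that of \cite{CXZ} for $d=1$ and has dimension three for every $d\geq2$. A control is \emph{admissible} if it is a finite sum $F^\hbar=\sum_{j\ge0}\hbar^jF_j$, where the $F_j\in C^\infty([0,T];E)$ do not depend on $\hbar$.

All Sobolev indices are integers. For $N\ge0$, let $\cH^{k,N}$ be the Banach space of families
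\begin{equation}\label{fam}
z^\hbar=\sum_{j<N}\hbar^jz_j+\hbar^Nz_N^\hbar,\qquad z_j\in H^{k+2(N-j)}(\T^d),\quad z_N\in C([0,1]_\hbar;H^k(\T^d)),
\end{equation}
normed by the sum of the norms of $z_0,\dots,z_N$. Thus $\cH^{k,0}=C([0,1];H^k)$. We say that \eqref{nls} has a \emph{WKB solution of class $(k,N)$} if for every $\hbar\in(0,1]$ the solution exists on $[0,T]$ and equals $a^\hbar e^{iS^\hbar/\hbar}$, with $S^\hbar$ real and $(a,\nabla S)\in C([0,T];\cH^{k,N})$. The \emph{winding vector} of a continuous function without zeros is the $n\in\Z^d$ for which it is homotopic to $e^{in\cdot x}$ among such functions.

Our first result is the following.

\begin{theo}\label{th1}
Let $d\ge1$, $k>d/2+1$, $T>0$ and $\e>0$. Let $a^0,a^f$ be families with $\|a^0(\hbar)\|_{L^2}=\|a^f(\hbar)\|_{L^2}>0$ for all $\hbar\in[0,1]$.

{\rm(i)} Let $2\le p<\infty$, $a^0,S^0,S^f\in\cH^{k+1,0}$ and $a^f\in C([0,1];L^p)$, with no assumption on the zeros of $a^0$ and $a^f$. There is an admissible control for which \eqref{nls} has a WKB solution of class $(k,0)$ satisfying
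\[
\sup_{0<\hbar\le1}\Bigl(\|a^\hbar(T)-a^f(\hbar)\|_{L^p}+\|\nabla S^\hbar(T)-\nabla S^f(\hbar)\|_{H^k}\Bigr)<\e .
\]

{\rm(ii)} Let $N\ge0$, $a^0,S^0,S^f\in\cH^{k+1,N}$ and $a^f\in\cH^{k,N}$. Assume that $a^0$ and $a^f$ have no zeros in $[0,1]\times\T^d$ and have the same winding vector. There is an admissible control for which \eqref{nls} has a WKB solution of class $(k,N)$ satisfying
\[
\|a(T)-a^f\|_{\cH^{k,N}}+\|\nabla S(T)-\nabla S^f\|_{\cH^{k,N}}<\e .
\]
\end{theo}

Part (i) is false for $p=\infty$, because by \eqref{obs} a zero of the limit density is carried along by the flow. On the circle we can identify all the obstructions in the $H^k$ topology used in \cite{CXZ}. Let $\mathcal P^k$ be the set of nonnegative $\rho\in H^k(\T)$ with $\int\rho=1$. The \emph{order} of $\rho$ at $x$ is the least $j<k$ with $\rho^{(j)}(x)\ne0$. If there is none, the order is $k$ and we call $x$ \emph{flat}. Put
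\[
M_\rho(x)=\int_0^x\rho,\qquad \nu_\rho\bigl(M_\rho(x)\bigr)=\text{the order of $\rho$ at $x$}.
\]
A fibre of $M_\rho$ is a point or an interval of flat points, so $\nu_\rho$ is a well defined $1$-periodic function. We write $\rho\preceq\sigma$ if there is $c\in\R$ such that $\nu_\rho(m+c)\le\nu_\sigma(m)$ for all $m\in\R$.

\begin{theo}\label{th2}
Let $d=1$, $k\ge2$, $T>0$ and $a^0,S^0,S^f\in\cH^{k+1,0}$. Assume that $\rho^0=|a^0(\cdot\,;0)|^2$ and $\rho^f$ belong to $\mathcal P^k$. The following are equivalent.

{\rm(i)} $\rho^0\preceq\rho^f$.

{\rm(ii)} For every $\e>0$ there is an admissible control for which \eqref{nls} has a WKB solution of class $(k,0)$ satisfying
\begin{equation}\label{goal}
\|\rho^\hbar(T)-\rho^f\|_{H^k}+\|\pa_xS^\hbar(T)-\pa_xS^f\|_{H^k}<\e\quad\text{for all small }\hbar .
\end{equation}

{\rm(iii)} For every $\e>0$ there are real potentials $F^\hbar\in L^\infty((0,T)\times\T)$, of any size, for which the solutions have the form $a^\hbar e^{iS^\hbar/\hbar}$, with $(a^\hbar,\pa_xS^\hbar)$ bounded in $C([0,T];H^k)$ as $\hbar\to0$, and \eqref{goal} holds.
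\end{theo}

For example, from $a^0=\pi^{-1/2}\sin x$ one can approach exactly those densities which have two zeros dividing the mass into equal halves.

These obstructions disappear when $\hbar$ is fixed. After a change of time scale, \eqref{nls} is then a particular case of
\begin{equation}\label{nls1}
i\pa_t\psi=-\tfrac12\Delta\psi+\bigl(F+f(x,|\psi|^2)\bigr)\psi,\qquad f\in C^\infty(\T^d\times\R;\R).
\end{equation}

\begin{theo}\label{th3}
Let $d\ge2$, $s>d/2$, $T>0$ and $\e>0$. For any $\psi^0,\psi^f\in H^s(\T^d)$ with the same $L^2$ norm, there is $F\in C^\infty([0,T];E)$ such that \eqref{nls1} has a solution $\psi\in C([0,T];H^s)$ with $\psi(0)=\psi^0$ and $\|\psi(T)-\psi^f\|_{H^s}<\e$.
\end{theo}

\begin{remark}
The result of \cite{CXZ} corresponds to $d=N=1$ and $\hbar\to0$ in Theorem \ref{th1}(ii), our $k$ being theirs minus one. In their notation, smooth the targets, let $\chi(\hbar)$ be a cut-off near $0$, and take $a^0=a^0_0+\hbar\chi a^0_1$, $\pa_xS^f=u_0^f+\hbar u_1^f$ and $a^f=(\rho_0^f+\hbar\chi\rho_1^f)^{1/2}$, with the mass adjusted by a factor $1+O(\hbar^2)$. By Remark \ref{trunc}, terms $o(\hbar)$ in the data or in the control do not affect the first two terms of the solution, so $F_0+\hbar F_1$ suffices. Extensions to higher orders, and to $\T^d$ with $3^d-1$ controls, are announced in \cite[Remarks 1.2 and 1.3]{CXZ}. What part (ii) adds is the control of the complex amplitude, the uniformity on all of $(0,1]$, and the number of controls.
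\end{remark}

\begin{remark}
For $\hbar=1$, Duca and Nersesyan \cite{DN} controlled the phase in small time. Beauchard and Pozzoli \cite{BP} combined phases with diffeomorphisms to control linear equations in $L^2$; see \cite{BCP} for the logarithmic equation and \cite{BDP} for compact manifolds. The closest results to Theorem \ref{th3} are due to Nersesyan, for $f=V(x)+c|\psi|^{2p}$. In \cite{N1} he proves approximate controllability in $H^s(\T^d)$ between \emph{nowhere vanishing} states, with $2d+1$ potentials. In \cite{N2} he removes the nonvanishing assumption for $d=1$, and explains that his argument does not extend directly to $d\ge2$, where zeros can be stable. Exact controllability on the circle with additional rough potentials is obtained in \cite{N2} and by Buffe, Duca and Robert \cite{BDR}. Theorem \ref{th3} settles the case $d\ge2$, with three potentials. The works just quoted concern a fixed value of $\hbar$, and Theorem \ref{th2} shows that the removal of zeros cannot be carried out with uniform WKB bounds.
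\end{remark}

\begin{remark}
Theorems \ref{th1} and \ref{th2} require one more derivative of the initial amplitude than they control. We do not know the analogue of Theorem \ref{th2} for $d\ge2$, and its necessity part says nothing about solutions which leave the WKB regime before time $T$.
\end{remark}

\section{Sketch of the proof}

\subsection{The extended systems}
We do not control the limit system first and let $\hbar\to0$ afterwards. We keep $\hbar\in[0,1]$ as a parameter in Grenier's formulation and, in the spirit of \cite{Ni,CXZ}, add artificial inputs:
\begin{equation}\label{ES}
\left\{\begin{array}{l}
\pa_ta+\nabla\phi\cdot\nabla a+\frac12a\Delta\phi+iWa+\kappa\bigl(u\cdot\nabla a+\frac12a\dv u-\frac{i\hbar}2\Delta a\bigr)=0,\\[4pt]
\pa_tu+(\nabla\phi\cdot\nabla)u+(u\cdot\nabla)\nabla\phi+\nabla V+\kappa\bigl((u\cdot\nabla)u+\nabla|a|^2\bigr)=0 .
\end{array}\right.
\end{equation}
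The inputs are a step function $\kappa(t)\ge0$ and real functions $(\phi,W,V)$, piecewise continuous in $t$ with values in $\cH^{k+2,N}\times\cH^{k,N}\times\cH^{k+1,N}$.

The curl of $u$ solves a homogeneous linear transport equation. If $u(0)$ is a gradient, the curl therefore stays zero, and then $\pa_tu$ and $u$ are gradients. Suppose that $\kappa=1$, $\phi=0$ and $(a,u)(0)=(a^0,\nabla S^0)$. Define $S$ by $S(0)=S^0$ and $\pa_tS=1-\frac12|u|^2-|a|^2-V$. Then $u=\nabla S$, and
\begin{equation}\label{phys}
ae^{iS/\hbar}\text{ solves \eqref{nls} with }F^\hbar=V+\hbar W .
\end{equation}

The corresponding extension of \eqref{nls1} is
\begin{equation}\label{ES1}
\pa_t\psi+\nabla\phi\cdot\nabla\psi+\tfrac12\psi\Delta\phi+iW\psi=i\kappa\bigl(\tfrac12\Delta\psi-f(x,|\psi|^2)\psi\bigr),
\end{equation}
with $(\phi,W)$ piecewise continuous with values in $C^\infty\times H^s$. For $\kappa=1$ and $\phi=0$ this is \eqref{nls1} with $F=W$. For both systems, the \emph{duration} of a solution on $[0,T']$ is $\int_0^{T'}\kappa\,dt$.

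\subsection{From the extended systems to $E$-valued controls}
The artificial inputs do not enlarge the closure of the reachable set, whether or not there is vacuum.

\begin{theo}\label{red}
Let $k>d/2+1$, $N\geq0$, $s>d/2$ and $T,\e>0$.

{\rm(i)} Let $w\in C([0,T'];\cH^{k,N})$ be a solution of \eqref{ES} of duration $T$ with $w(0)=(a^0,\nabla S^0)$. There is an admissible control for which \eqref{nls} has a WKB solution of class $(k,N)$ with $\|(a,\nabla S)(T)-w(T')\|_{\cH^{k,N}}<\e$.

{\rm(ii)} Let $w\in C([0,T'];H^s)$ be a solution of \eqref{ES1} of duration $T$. There is $F\in C^\infty([0,T];E)$ for which the solution of \eqref{nls1} starting from $w(0)$ exists on $[0,T]$ and satisfies $\|\psi(T)-w(T')\|_{H^s}<\e$.
\end{theo}

This is proved in Sections \ref{s3} and \ref{s4} by the Agrachev--Sarychev method \cite{AS}. We apply it to concatenations of the following motions.

(M1) With $\kappa=\phi=W=0$ and $V=S-S'$, the state $(a,\nabla S)$ goes to $(a,\nabla S')$ in unit time. The duration is zero.

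(M2) With $\kappa=V=0$ and $u=0$, system \eqref{ES} reduces to
\begin{equation}\label{tr}
\pa_ta+\nabla\phi\cdot\nabla a+\tfrac12a\Delta\phi+iWa=0,
\end{equation}
as does \eqref{ES1} with $\kappa=0$. The duration is again zero. For smooth $\phi$ and $W$, the time-one map of \eqref{tr} belongs to the group $\cG$ of operators
\[
\cT a=e^{i\theta}(\det D\Phi)^{1/2}\,a\circ\Phi,
\]
where $\theta$ is smooth and real, and $\Phi$ is a smooth diffeomorphism isotopic to the identity. These operators are unitary on $L^2$ and bounded on every $H^s$. They preserve pointwise inequalities between moduli.

(M3) Let $U(t)=e^{it\Delta/2}$ and $a\in\cH^{k+1,0}$. Then $(U(\hbar t)a,0)$ solves \eqref{ES} with $N=0$, $\kappa=1$, $\phi=W=0$ and $V=-|U(\hbar t)a|^2$. Likewise $U(t)\psi$ solves \eqref{ES1} with $\kappa=1$, $\phi=0$ and $W=-f(x,|U(t)\psi|^2)$.

\subsection{On the treatment of vacuum}
For Theorem \ref{th1}(i), we dominate the amplitude by a nearby amplitude without zeros, and transport both with the same operator. Theorem \ref{th2} rests on the following description of orbit closures, proved in Section \ref{s5}. A related description, for Hamiltonian diffeomorphisms and Lebesgue norms, appears in \cite{KPS}.

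\begin{prop}\label{orb}
Let $k\ge2$ and $\rho\in\mathcal P^k$. Let $\mathcal O(\rho)$ be the $H^k$ closure of the set of densities $\Phi'\,\rho\circ\Phi$, with $\Phi$ a smooth increasing diffeomorphism of $\T$. Then $\mathcal O(\rho)=\{\sigma\in\mathcal P^k:\rho\preceq\sigma\}$.
\end{prop}

Theorem \ref{th3} rests on the next statement, proved in Section \ref{s6}.

\begin{prop}\label{zero}
Let $d\ge2$, and let $q$ be an odd positive integer with $q^{d/2}>3d+5$. For every continuous $\psi\not\equiv0$ there is $\cT\in\cG$ such that $\re\bigl(U(4\pi/q)\cT\psi\bigr)>0$ on $\T^d$.
\end{prop}

As in \cite{N2}, we use that $U(4\pi/q)$ is a combination of $q^d$ translations. There the zeros are avoided by a generic choice of phase, which is specific to $d=1$. Here we rearrange the mass so that $\cT\psi$ is bounded, and close to a constant at all but $d+1$ points of \emph{every} orbit of these translations.

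\section{Well-posedness and continuous dependence of the extended systems}\label{s3}

Let $X$ be a Banach space, and let $g_n,g:[0,T]\to X$ be piecewise continuous. We write $g_n\rightharpoonup g$ in $X$ if all the values $g_n(t)$ lie in one compact subset of $X$ and
\[
\sup_{t\le T}\Bigl\|\int_0^t(g_n-g)\Bigr\|_X\to0 .
\]
This is a form of the relaxation topology of \cite{AS}. Uniform convergence implies it. If $g_n\rightharpoonup g$, if $y_n\to y$ in $C([0,T];Y)$, and if $\beta$ is continuous and bilinear, then $\beta(g_n,y_n)\rightharpoonup\beta(g,y)$. To see this, approximate $y$ by step functions.

In the variable $w=(2\re a,2\im a,u)$, system \eqref{ES} has the form
\begin{equation}\label{hyp}
\cE(w):=\pa_tw+\lambda B(w,w)+Pw-h\Lambda w-g=0,
\end{equation}
with $\lambda=\kappa$ and $h=\kappa\hbar$. Here $B(v,z)=\sum_jA_j(v)\pa_jz$, where $A_j(v)$ is symmetric and linear in $v$. The operator $P=\sum_jP^j\pa_j+P^0$ has symmetric $P^1,\dots,P^d$. The operator $\Lambda$ is skew-adjoint, of order two, with constant coefficients.

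Let $s>d/2+1$, let $\lambda,h$ be constants, and let $g$ and the coefficients of $P$ be piecewise continuous with values in $H^s$. Since $\Lambda$ drops out of energy estimates, the theory of symmetric hyperbolic systems applies uniformly in $h$; see \cite{Gr,Ma}. Thus \eqref{hyp} has a unique local solution in $C_tH^s$, which continues as long as its $H^s$ norm is bounded. Moreover,
\begin{equation}\label{en}
\|y(t)\|_{H^r}\le C\Bigl(\|y(0)\|_{H^r}+\int_0^t\|\pa_ty+\lambda B(v,y)+Py-h\Lambda y\|_{H^r}\Bigr),\qquad r=s-1,\ s,
\end{equation}
where $C$ depends only on $T$ and on $L^\infty_tH^s$ bounds for $\lambda v$ and for the coefficients of $P$. We also use
\begin{equation}\label{tame}
\begin{aligned}
\|B(y,v)\|_{H^{s-1}}&\le C\|y\|_{H^{s-1}}\|v\|_{H^s},\\
\|B(y,v)\|_{H^s}&\le C\bigl(\|y\|_{H^s}\|v\|_{H^s}+\|y\|_{H^{s-1}}\|v\|_{H^{s+1}}\bigr).
\end{aligned}
\end{equation}

\begin{prop}\label{cont}
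Let $s>d/2+1$, and let $z\in C([0,T];H^s)$ solve \eqref{hyp}. Suppose that $\lambda_n\to\lambda$, $h_n\to h$, $z_n(0)\to z(0)$ in $H^s$, and that $P_n^j\rightharpoonup P^j$ and $g_n\rightharpoonup g$ in $H^s$. For large $n$ the corresponding solution $z_n$ exists on $[0,T]$, and $z_n\to z$ in $C([0,T];H^s)$.
\end{prop}

\begin{proof}
We combine the regularization of Bona and Smith \cite{BS} with a corrector. Let $\cE_n$ denote the operator of the $n$-th equation.

\step1 Put $J_\delta=e^{\delta^2\Delta}$ and $z^\delta=J_\delta z$. Since $z([0,T])$ is compact in $H^s$, we have, uniformly in $t$,
\begin{equation}\label{moll}
\|z^\delta-z\|_{H^s}=o(1),\qquad\|z^\delta-z\|_{H^{s-1}}=o(\delta),\qquad\|z^\delta\|_{H^{s+1}}=O(\delta^{-1}).
\end{equation}
We claim that
\[
\cE(z^\delta)=\lambda B(z^\delta-z,z^\delta)+[\lambda B(z,\cdot)+P,J_\delta]z+J_\delta g-g
\]
tends to $0$ in $L^1_tH^s$. The first term is covered by \eqref{tame} and \eqref{moll}. For $v,z\in H^s$, the commutator $[v,J_\delta]\pa_jz$ is bounded in $H^s$ by $C\|v\|_{H^s}\|z\|_{H^s}$ and tends to $0$ there. Indeed, after $s$ differentiations, Friedrichs' lemma applies to the term where no derivative falls on $v$. For the others one uses the continuity of the product $H^{s-i}\times H^{i-1}\to L^2$, $1\le i\le s$. Dominated convergence gives the claim.

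\step2 Fix $\delta$. Then $e_n=\cE_n(z^\delta)-\cE(z^\delta)\rightharpoonup0$ in $H^s$. Choose $\eta_n\to0$ so slowly that $c_n=J_{\eta_n}\int_0^te_n$ tends to $0$ in $C_tH^{s+2}$. By compactness, $e_n-\pa_tc_n=(1-J_{\eta_n})e_n\to0$ in $L^\infty_tH^s$. Hence $v_n=z^\delta-c_n$ satisfies
\[
\cE_n(v_n)\to\cE(z^\delta)\quad\text{in }L^1_tH^s\text{ as }n\to\infty .
\]

\step3 Let $[0,T_n]\subset[0,T]$ be the largest interval on which $\|z_n\|_{H^s}\le1+\sup_t\|z\|_{H^s}$. Norms in time are now taken on $[0,T_n]$. The difference $y_n=z_n-v_n$ solves
\[
\pa_ty_n+\lambda_nB(z_n,y_n)+P_ny_n-h_n\Lambda y_n=-\lambda_nB(y_n,v_n)-\cE_n(v_n).
\]
Apply \eqref{en} with $r=s-1$, then \eqref{tame} and Gronwall's lemma. For large $n$ the constants do not depend on $\delta$. Letting $n\to\infty$ and then $\delta\to0$ gives $\|z_n-z\|_{L^\infty_tH^{s-1}}\to0$. By \eqref{moll}, it follows that $\limsup_n\|y_n\|_{L^\infty_tH^{s-1}}=o(\delta)$. The estimate with $r=s$ now gives
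\[
\limsup_n\|y_n\|_{L^\infty_tH^s}\le C\bigl(\|(z-z^\delta)(0)\|_{H^s}+\|\cE(z^\delta)\|_{L^1(0,T;H^s)}+o(\delta)\,\delta^{-1}\bigr).
\]
The right side tends to $0$ with $\delta$. So $\|z_n-z\|_{L^\infty_tH^s}\to0$, and this forces $T_n=T$ for large $n$.
\end{proof}

\begin{theo}\label{dep}
Let $k>d/2+1$, $s>d/2$, and let $\kappa_n\to\kappa$ be step functions on a fixed partition.

{\rm(i)} Let $w\in C([0,T];\cH^{k,N})$ solve \eqref{ES}. Suppose that $w_n(0)\to w(0)$ in $\cH^{k,N}$ and that $(\phi_n,W_n,V_n)\rightharpoonup(\phi,W,V)$ in $\cH^{k+2,N}\times\cH^{k,N}\times\cH^{k+1,N}$. Then $w_n$ exists on $[0,T]$ for large $n$, and $w_n\to w$ in $C([0,T];\cH^{k,N})$.

{\rm(ii)} The same holds for \eqref{ES1} in $H^s$, if $\phi_n\rightharpoonup\phi$ in every $H^r$ and $W_n\rightharpoonup W$ in $H^s$.
\end{theo}

\begin{proof}
Working on one interval of the partition at a time, we may assume that $\kappa_n$ and $\kappa$ are constants.

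(i) The source $g$ and the coefficients of $P$ belong to $\cH^{k,N}$. In this paragraph subscripts refer to the expansion \eqref{fam}. If $N\ge1$, then $w_0$ solves \eqref{hyp} with $\hbar=0$, and for $0<j<N$,
\begin{multline*}
\pa_tw_j+\kappa B(w_0,w_j)+\kappa B(w_j,w_0)+P_0w_j\\
=g_j+\kappa\Lambda w_{j-1}-\sum_{i<j}P_{j-i}w_i-\kappa\sum_{0<i<j}B(w_i,w_{j-i}).
\end{multline*}
With $v=\sum_{j<N}\hbar^jw_j$, the remainder $z=w_N^\hbar$ solves
\begin{equation}\label{rem}
\pa_tz+\kappa\hbar^NB(z,z)+\kappa B(v,z)+\kappa B(z,v)+Pz-\kappa\hbar\Lambda z=G .
\end{equation}
Here $G$ is a combination, with coefficients polynomial in $(\kappa,\hbar)$, of $g_N$, $\Lambda w_{N-1}$, $P_iw_j$ and $B(w_l,w_j)$, where $i\le N$ and $j,l<N$. For $N=0$ we simply have $v=0$ and $G=g$.

Each of these equations has the form \eqref{hyp} in $H^{k+2(N-j)}$, $0\le j\le N$, because the earlier coefficients have at least two more derivatives. Proposition \ref{cont} and the product rule for $\rightharpoonup$ give the convergence of $w_0,\dots,w_{N-1}$ successively. Finally, apply Proposition \ref{cont} to \eqref{rem} along an arbitrary convergent sequence $\hbar_n\in[0,1]$. By compactness of $[0,1]$, the remainders exist for all $\hbar$ when $n$ is large, and converge uniformly in $\hbar$. Their continuity in $\hbar$ follows from the same proposition.

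(ii) Let $\mathcal S_n(t)$ be the propagator from $0$ to $t$ of the linear equation obtained by deleting $W_n$ and $f$. The coefficients are bounded in $C^\infty$, so $\mathcal S_n(t)^{\pm1}$ are uniformly bounded on $H^s$. By Proposition \ref{cont} for smooth data and by density, $\mathcal S_n(t)\to\mathcal S(t)$ strongly, uniformly in $t$. The same then holds for the inverses.

The function $y_n=\mathcal S_n^{-1}\psi_n$ solves an equation $y_n'=\mathcal N_n(t,y_n)$, with $\mathcal N_n$ uniformly Lipschitz on bounded subsets of $H^s$. Let $y=\mathcal S^{-1}\psi$. Strong convergence is uniform on compact sets, so
\[
\mathcal N_n(t,y(t))-\mathcal N(t,y(t))=-i\mathcal S(t)^{-1}\bigl[(W_n-W)\psi\bigr](t)+o(1)
\]
uniformly in $t$. The time integrals of the right side tend uniformly to $0$, as one sees by freezing $\mathcal S^{-1}$ and $\psi$ on short intervals. Gronwall's lemma concludes the proof.
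\end{proof}

\begin{remark}\label{trunc}
Suppose that the initial datum and $\nabla V$ are changed by $o(\hbar^N)$ in $H^k$, uniformly in $t$. Proposition \ref{cont}, applied to \eqref{rem} along $\hbar_n\to0$, shows that the solution still exists for small $\hbar$ and changes by $o(\hbar^N)$ in $C([0,T];H^k)$.
\end{remark}

\section{The control of the extended systems}\label{s4}

\subsection{The controlling spaces}
For a subspace $L\subset C^\infty(\T^d;\R)$, let $\mathcal C(L)$ be the closure in $C^\infty$ of the convex cone of finite sums $\eta+\sum_j|\nabla\xi_j|^2$ with $\eta,\xi_j\in L$. Define an increasing sequence of vector spaces by
\[
L_0=\R+E,\qquad L_{r+1}=\mathcal C(L_r)\cap(-\mathcal C(L_r)),\qquad L_\infty=\bigcup_rL_r .
\]
This is the saturation of \cite{DN}, except that we take a closure at each stage, as for the Lie saturate in geometric control \cite{Ju}.

\begin{lemma}\label{sat}
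$L_\infty$ contains all real trigonometric polynomials.
\end{lemma}

\begin{proof}
Let $\mathcal L=L_\infty+iL_\infty$ and $\cK=\{m\in\Z^d:e^{im\cdot x}\in\mathcal L\}$. Then $\cK=-\cK$, and $\cK$ contains $0$ and the first basis vector $\mathbf e_1$. Let $m\in\cK$, $\{\xi,\xi'\}=\{\cos m\cdot x,\sin m\cdot x\}$ and $\varphi\in L_\infty$. As $\lambda\to0$,
\[
|\nabla(\lambda^{-1}\xi\pm\lambda\varphi)|^2+|\nabla(\lambda^{-1}\xi')|^2-\lambda^{-2}|m|^2\longrightarrow\pm2\nabla\xi\cdot\nabla\varphi .
\]
So $\nabla\xi\cdot\nabla\varphi\in L_\infty$, and $\mathcal L$ is invariant under $e^{\pm im\cdot x}m\cdot\nabla$. In particular,
\begin{equation}\label{add}
m,l\in\cK,\quad m\cdot l\ne0\quad\Longrightarrow\quad m+l\in\cK .
\end{equation}
Moreover, $\mathcal L$ is invariant under $[e^{ix_1}\pa_1,e^{-ix_1}\pa_1]=-2i\pa_1$. The exponentials in the third generator of $E$ are eigenfunctions of $\pa_1$ with distinct eigenvalues $\pm ij$. Hence $j\mathbf e_1+\mathbf e_j\in\cK$ for $2\le j\le d$.

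By \eqref{add}, $\Z\mathbf e_1\subset\cK$, and $l+\Z\mathbf e_1\subset\cK$ whenever $l\in\cK$ and $l_1\ne0$. The symmetric set $\cK'=\{l'\in\Z^{d-1}:\Z\times\{l'\}\subset\cK\}$ therefore contains $0$ and the basis vectors. It is stable under addition, by \eqref{add} applied to $(n,l')$ and $(n,m')$ with $n$ large. Thus $\cK=\Z^d$.
\end{proof}

\subsection{Reduction of the control space}

\begin{proof}[Proof of Theorem \ref{red}]
We modify the inputs finitely many times. Each time, Theorem \ref{dep} ensures that the solution still exists and that its final state moves arbitrarily little. We begin with (i).

\step1 Replace $\kappa$ by $(1-\frac1n)\kappa+\frac T{nT'}$, which is positive and has integral $T$. Taking its primitive as the new time variable, we may assume that $\kappa=1$ and $T'=T$. Polynomials in $\hbar$ with trigonometric polynomial coefficients are dense in each $\cH^{r,N}$. After a mollification and a cut-off in time, we may thus assume that $\phi,W,V$ are smooth in $(t,\hbar,x)$ and that $\phi$ vanishes at $t=0$ and $t=T$.

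\step2 If $(a,u)$ solves \eqref{ES} with $\kappa=1$ and inputs $(\phi,W,V)$, then $(a,u+\nabla\phi)$ solves it with inputs
\begin{equation}\label{gauge}
\bigl(0,\ W,\ V-\pa_t\phi-\tfrac12|\nabla\phi|^2\bigr).
\end{equation}
The initial and final states are unchanged when $\phi(0)=\phi(T)=0$. So we may assume that $\phi=0$.

From now on $W$ is fixed. Let $\cR(F)$ be the final state for the inputs $(0,W,F-\hbar W)$, when it exists. Let $\cU(L)$ be the set of finite sums $\sum_ic_i(t,\hbar)\varphi_i(x)$ with $c_i$ smooth and $\varphi_i\in L$. By Lemma \ref{sat}, it suffices to approximate $\cR(F)$ when $F\in\cU(L_r)$ for some $r$.

\step3 Let $F=\sum c_i\varphi_i\in\cU(L_r)$ with $r\ge1$. Choose $M>\max|c_i|$ and write
\[
F=\sum_i\bigl((c_i+M)\varphi_i+M(-\varphi_i)\bigr).
\]
We have $\pm\varphi_i\in\mathcal C(L_{r-1})$, and $\sqrt{c_i+M}$ is smooth. After an arbitrarily small change in $C^\infty$, we may therefore assume that
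\begin{equation}\label{cone}
F=\eta+\sum_{j=1}^J|\nabla\xi_j|^2,\qquad \eta,\xi_j\in\cU(L_{r-1}).
\end{equation}
Put $\phi_n=2\sum_j\sin(2\pi njt/T)\,\xi_j$. This function vanishes at $t=0,T$. By orthogonality of the sines, $\phi_n\rightharpoonup0$ and $\frac12|\nabla\phi_n|^2\rightharpoonup\sum_j|\nabla\xi_j|^2$ in all the spaces under consideration. Hence the final state for the inputs $(\phi_n,W,\eta+\frac12|\nabla\phi_n|^2-\hbar W)$ tends to $\cR(F)$. By \eqref{gauge}, this state equals $\cR(\eta-\pa_t\phi_n)$, and $\eta-\pa_t\phi_n\in\cU(L_{r-1})$.

\step4 After $r$ applications of Step 3, we have $F\in\cU(\R+E)$. The part of $F$ that is constant in $x$ does not enter \eqref{ES}, and we delete it. We then approximate the coefficients of $F$ in $C^N$ by polynomials in $(t,\hbar)$. In view of \eqref{phys}, this proves (i).

\step5 If $\psi$ solves \eqref{ES1} with $\kappa=1$ and inputs $(\phi,W)$, then $e^{i\phi}\psi$ solves it with inputs $(0,W-\pa_t\phi-\frac12|\nabla\phi|^2)$. With this identity in place of \eqref{gauge}, and with $F=W$, Steps 1--3 apply without the parameter $\hbar$. They give a potential $\eta+c(t)$ with $\eta\in C^\infty([0,T];E)$.

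The only effect of $c$ on the final state is the factor $\exp(-i\int_0^Tc)$, so we may replace $c$ by a suitable positive constant. Then $c=|\nabla(\sqrt c\cos x_1)|^2+|\nabla(\sqrt c\sin x_1)|^2$, and the potential has the form \eqref{cone} with $\eta,\xi_j\in\cU(E)$. One more use of the oscillating functions $\phi_n$ proves (ii).
\end{proof}

\subsection{Transport of amplitudes}
The first lemma is a version with parameters of Moser's argument \cite{Mo}.

\begin{lemma}\label{moser}
Let $k>d/2+1$. Let $\alpha,\beta\in\cH^{k+1,N}$ have no zeros, the same winding vector, and the same $L^2$ norm for each $\hbar$. There are $\phi\in C([0,1];\cH^{k+2,N})$ and $W\in C([0,1];\cH^{k,N})$ for which \eqref{tr} has a solution $a\in C([0,1];\cH^{k+1,N})$ joining $\alpha$ to $\beta$. If $\alpha$ and $\beta$ are smooth, so are $\phi$ and $W$.
\end{lemma}

\begin{proof}
By Taylor's formula, $\cH^{k+1,N}$ is an algebra on which smooth functions act continuously by composition. The quotient $\beta/\alpha$ has a continuous logarithm $\ell$. It belongs to $\cH^{k+1,N}$, since $\ell=\tilde\ell+{\rm Log}(e^{-\tilde\ell}\beta/\alpha)$ for any smooth $\tilde\ell$ uniformly close to $\ell$. Put
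\[
a(t)=\frac{\|\alpha\|_{L^2}}{\|\alpha e^{t\ell}\|_{L^2}}\,\alpha e^{t\ell},\qquad\rho=|a|^2 .
\]
As $\pa_t\rho$ has mean zero, there is a unique $\phi$ of mean zero with $\dv(\rho\nabla\phi)=-\pa_t\rho$.

For positive $\rho\in H^r$, $r>d/2+1$, the operator $\dv(\rho\nabla\cdot)$ is an isomorphism between the mean-zero subspaces of $H^{r+1}$ and $H^{r-1}$, and it depends continuously on $\rho$. We solve successively for $\phi_0,\dots,\phi_{N-1}$ with the operator $\dv(\rho_0\nabla\cdot)$, and for the remainder with $\dv(\rho^\hbar\nabla\cdot)$. This gives $\phi\in C([0,1];\cH^{k+2,N})$.

Now divide \eqref{tr} by $a$. The real part is the equation defining $\phi$. The imaginary part holds with $W=-\im\bigl((\pa_ta+\nabla\phi\cdot\nabla a)/a\bigr)$.
\end{proof}

Call a family \emph{normalized} if its $L^2$ norm is $1$ for each $\hbar$. Let $\mathcal X$ be the set of normalized families $e^\ell$ with $\ell\in C^\infty([0,1]\times\T^d;\mathbb C)$.

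\begin{lemma}\label{dom}
For $2\le p<\infty$, the set $\mathcal X$ is dense among the normalized elements of $C([0,1];L^p)$. Moreover, let $a\in C([0,1]\times\T^d)$ be normalized, $\beta\in\mathcal X$ and $\delta>0$. There are smooth $\phi,W$ for which the time-one map $\cT$ of \eqref{tr} satisfies, for all $\hbar$,
\[
|\cT a|\le2|\beta|,\qquad\|\cT a-\beta\|_{L^2}\le\delta .
\]
\end{lemma}

\begin{proof}
By mollification, it suffices in the first claim too to consider a continuous $a$. Given $\eta>0$, choose a smooth $r$ with $|a|<r<|a|+\eta$. Divide $[0,1]\times\T^d$ into cells by a grid in the coordinates $(\hbar+\sin x_1,x)$, so fine that $a$ oscillates by at most $\eta$ on each cell. There is a real function $\theta_0$, constant on each cell, with $|a-re^{i\theta_0}|\le3\eta$.

The cell boundaries form a compact set whose sections at fixed $\hbar$ have measure zero. By compactness, the sections of a small neighborhood of this set have uniformly small measure. Smoothing $\theta_0$ inside this neighborhood gives a smooth $\theta$ with $\sup_\hbar\|a-re^{i\theta}\|_{L^p}\le C\eta$. Thus $\alpha=re^{i\theta}/\|r\|_{L^2}\in\mathcal X$ tends to $a$ as $\eta\to0$, and $|a|\le2|\alpha|$ for small $\eta$.

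Lemma \ref{moser} gives $\cT$ with $\cT\alpha=\beta$. Both estimates follow from the properties of $\cG$ stated in (M2).
\end{proof}

The next lemma follows the Lie bracket argument of \cite{BP}.

\begin{lemma}\label{grp}
Each $\cT\in\cG$ is a strong limit, on every $H^r$, of time-one maps of \eqref{tr} with $\phi,W$ smooth in $x$ and piecewise constant in $t$.
\end{lemma}

\begin{proof}
Phase factors are produced by $W$. Let $\mathcal D$ be the closure, in the group of smooth diffeomorphisms, of the subgroup generated by gradient flows. By the product formulas for the flows of a sum and of a bracket, the vector fields whose flows lie in $\mathcal D$ form a closed Lie algebra. Its complexification contains
\[
[e^{im\cdot x}m\cdot\nabla,\ e^{il\cdot x}l\cdot\nabla]=i(m\cdot l)\,e^{i(m+l)\cdot x}(l-m)\cdot\nabla .
\]
Taking $m=-r\mathbf e_j$ and $l=n+r\mathbf e_j$ for two large integers $r$, we obtain $e^{in\cdot x}\pa_j$ for all $n$ and $j$. So the algebra contains every smooth vector field. Any isotopy from the identity is a limit of piecewise autonomous flows, and hence ends in $\mathcal D$.
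\end{proof}

\subsection{Proof of Theorem \ref{th1}}
By Theorem \ref{red}, it suffices to find a solution of \eqref{ES} of duration $T$ that ends near $(a^f,\nabla S^f)$. We use (M1) at the beginning and at the end. It then remains to move the amplitude while $u=0$.

(i) Apply (M3) for the time $T$. This gives $a^*=U(\hbar T)a^0\in\cH^{k+1,0}$. Let $\mu(\hbar)=\|a^0\|_{L^2}$, and choose $\beta\in\mathcal X$ with $\mu\beta$ close to $a^f$ in $C([0,1];L^p)$. Apply Lemma \ref{dom} to $a^*/\mu$. For every $\hbar$, interpolation gives
\[
\|\cT a^*-\mu\beta\|_{L^p}\le\mu\,\delta^{2/p}\bigl(3\|\beta\|_{L^\infty}\bigr)^{1-2/p}.
\]
Since $\beta$ was fixed before $\delta$, this is as small as we wish.

(ii) Replacing $a^f$ by $\mu J_\delta a^f/\|J_\delta a^f\|_{L^2}$, we may assume that $a^f\in\cH^{k+1,N}$. Let $n$ be the common winding vector, and put $b=\mu(2\pi)^{-d/2}e^{in\cdot x}$. Lemma \ref{moser} joins $a^0$ to $b$, and $b$ to $a^f$, with duration zero. In between we rest at $(b,0)$ for the time $T$. This state is stationary for $\kappa=1$, $\phi=V=0$ and $W=-\hbar|n|^2/2$. \qed

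\section{Vacuum in the semiclassical limit on the circle}\label{s5}

Here and in Section \ref{s6} we use the following standard fact \cite{IKT}. For $r>d/2+1$, the $H^r$ diffeomorphisms of $\T^d$ form a topological group, and composition with them is jointly continuous on $H^{r'}$ for $0\le r'\le r$.

\subsection{The invariant}
For $1\le j\le k$, the order of $\rho\in\mathcal P^k$ at $x$ is at least $j$ if and only if $\rho(y)=o(|y-x|^{j-1})$. Consequently, if $\sigma=\Phi'\rho\circ\Phi$ belongs to $\mathcal P^k$ and $\Phi$ is an increasing $C^1$ diffeomorphism, then $\nu_\sigma$ is a translate of $\nu_\rho$.

The set $\{\sigma\in\mathcal P^k:\rho\preceq\sigma\}$ is closed in $H^k$. Indeed, let $\sigma_n\to\sigma$ and $\nu_\rho(\cdot+c_n)\le\nu_{\sigma_n}$. We may assume that $c_n\to c$. Given $m$, choose $x_n$ with $M_{\sigma_n}(x_n)=m+c-c_n$, and let $x$ be a limit point of $(x_n)$. Then $M_\sigma(x)=m$. Since $\sigma_n\to\sigma$ in $C^{k-1}$, the order of $\sigma$ at $x$ is at least $\nu_\rho(m+c)$. This proves one inclusion in Proposition \ref{orb}.

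\subsection{Construction of the diffeomorphisms}
From now on we add a constant to $M_\sigma$, and translate $\nu_\sigma$ accordingly, so that $\rho\preceq\sigma$ reads $\nu_\rho\le\nu_\sigma$. Put $Z=\{\nu_\rho>0\}$ and $Z_*=\{\nu_\rho=k\}$. These sets are closed, $1$-periodic and of measure zero. Each point of $Z\setminus Z_*$ is isolated in $Z$. All constructions below are extended periodically.

\begin{lemma}\label{fin}
Let $\sigma\in\mathcal P^k$. Suppose that $Z$ is covered by disjoint compact intervals $\Gamma$, finitely many per period, each of one of the following types:

{\rm(a)} $\Gamma=\{m\}$, with $0<\nu_\rho(m)<k$ and $\nu_\sigma(m)\ge\nu_\rho(m)$;

{\rm(b)} $M_\sigma=M_\rho\circ P$ near $(M_\rho\circ P)^{-1}(\Gamma)$, for some increasing affine map $P$.

\noindent Then $\sigma\in\mathcal O(\rho)$.
\end{lemma}

\begin{proof}
Let $I_\Gamma=M_\rho^{-1}(\Gamma)$. Let $J_\Gamma$ be one point of $M_\sigma^{-1}(m)$ in case (a), and $P^{-1}(I_\Gamma)$ in case (b). The sets $J_\Gamma$ are disjoint and ordered like the $I_\Gamma$. So there is a smooth increasing diffeomorphism $\Phi$ with $\Phi(J_\Gamma)=I_\Gamma$, which equals $P$ near $J_\Gamma$ in case (b). Replace $M_\sigma$ by $(1-\delta)M_\sigma+\delta M_\rho\circ\Phi$ with $\delta$ small. We may thus assume that $\sigma>0$ outside the $J_\Gamma$, and that in case (a) the order of $\sigma$ at $J_\Gamma$ is exactly $j=\nu_\rho(m)$.

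Consider case (a), and take $I_\Gamma$ and $J_\Gamma$ as origins. The integer $j$ is even. The Taylor polynomials of degree $k$ of $M_\rho-m$ and $M_\sigma-m$ can be written as $A^{j+1}$ and $\tilde A^{j+1}$, where $A,\tilde A$ are smooth increasing local diffeomorphisms fixing $0$. Put $P=A^{-1}\circ\tilde A$. Then $R=M_\rho\circ P-M_\sigma$ is of class $H^{k+1}$, and its derivatives of order at most $k$ vanish at $0$. Hence
\[
|R^{(i)}(y)|\le C|y|^{k+\frac12-i}\|R^{(k+1)}\|_{L^2(-|y|,|y|)},\qquad i\le k .
\]
Let $\chi$ be a cut-off equal to $1$ near $0$. It follows that $\chi(y/\eta)R(y)\to0$ in $H^{k+1}$ as $\eta\to0$. Its derivative is $O(|y|^{k-1/2})$ uniformly in $\eta$, whereas $\sigma(y)\ge c|y|^j$ with $j\le k-1$. For small $\eta$ we can therefore add this function to $M_\sigma$ and keep $\sigma>0$ outside the $J_\Gamma$.

Now $M_\sigma=M_\rho\circ P$ near every $J_\Gamma$, with $P$ smooth. Define $\Psi=P$ near $J_\Gamma$, and $\Psi=M_\rho^{-1}\circ M_\sigma$ outside the $J_\Gamma$, where both densities are positive. Then $\Psi$ is an $H^{k+1}$ diffeomorphism and $\sigma=\Psi'\rho\circ\Psi$. It remains to approximate $\Psi$ by smooth diffeomorphisms.
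\end{proof}

If $Z_*=\emptyset$, then $Z$ is finite modulo $1$, and Lemma \ref{fin} completes the proof of Proposition \ref{orb}. Assume now that $Z_*\ne\emptyset$, and call the components of its complement \emph{gaps}. Zeros of finite order may accumulate at the ends of a gap. The next lemma shows that both densities can nevertheless be cut there, at the same mass levels.

\begin{lemma}\label{cut}
Assume that $\nu_\rho\le\nu_\sigma$, and let $m_*$ be an endpoint of a gap $G$. There are open intervals $C_i\subset G\setminus Z$ shrinking to $m_*$ with the following property, both for $v=\rho$ and for $v=\sigma$. Let $Y_i$ be the preimage under $M_v$ of one of the four open quarters of $C_i$, and let $\chi_i$ be a fixed function in $C^\infty([0,1])$ rescaled to $Y_i$. Then $\|\chi_iv\|_{H^k(Y_i)}\to0$.
\end{lemma}

\begin{proof}
By symmetry, let $m_*$ be the left endpoint. If $Z\cap G$ does not accumulate at $m_*$, take $C_i=(m_*,m_*+1/i)$ for large $i$, and let $I_i$ be the closure of $M_v^{-1}(C_i)$. Otherwise $Z\cap G$ consists, near $m_*$, of a sequence $m_1>m_2>\cdots$ tending to $m_*$. We keep only the infinitely many $i$ such that $m_i-m_{i+1}\ge m_l-m_{l+1}$ for all $l\ge i$. For these we take $C_i=(m_{i+1},m_i)$ and $I_i=M_v^{-1}([m_{i+k},m_i])$.

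In both cases $Y_i\subset I_i$, $|I_i|\to0$ and $\int_{I_i}v\le k|C_i|$. Moreover, $I_i$ contains a flat point or $k$ distinct zeros of $v$. By Rolle's theorem, each of $v,\dots,v^{(k-1)}$ vanishes somewhere in $I_i$. With $\e_i=\|v^{(k)}\|_{L^2(I_i)}\to0$, this gives $\int_{I_i}v\le|I_i|^{k+1/2}\e_i$.

Let $\vartheta=(k+\frac12)^{-1}$. Scaling the Sobolev inequality on an interval yields
\[
\sup_{I_i}v\le C\Bigl(\ell^{-1}\int_{I_i}v+\ell^{k-1/2}\e_i\Bigr),\qquad 0<\ell\le|I_i| .
\]
The choice $\ell=(\e_i^{-1}\int_{I_i}v)^\vartheta$ is allowed, and gives $\sup_{I_i}v\le C\e_i^\vartheta|C_i|^{1-\vartheta}$. Since $\int_{Y_i}v=|C_i|/4$, we obtain $|Y_i|\ge c(|C_i|/\e_i)^\vartheta$. Scaling once more,
\[
\|\chi_iv\|_{H^k(Y_i)}\le C\bigl(|Y_i|^{-k-1/2}\|v\|_{L^1(Y_i)}+\|v^{(k)}\|_{L^2(Y_i)}\bigr)\le C\e_i .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{orb}]
We approximate $\sigma$ by densities to which Lemma \ref{fin} applies. For $v=\rho,\sigma$ and a gap $G$, let $v_G$ be the restriction of $v$ to $M_v^{-1}(G)$, extended by zero. The endpoints are flat, so $v_G\in H^k(\R)$. The derivatives of $v$ vanish almost everywhere on $\{v=0\}$. Hence $\|v\|_{H^k}^2=\sum_G\|v_G\|_{H^k}^2$, the sum being taken over one period.

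\step1 Fix $\lambda\in(0,1)$. Select gaps $G_1<\dots<G_n<G_{n+1}=G_1+1$ so that the other gaps contribute less than $\lambda^{2k+3}$ to both sums. In each $G_l$, take intervals $C_l^-<C_l^+$ from Lemma \ref{cut}, one near each end.

We define two families of compactly supported pieces. The word ``over'' refers to preimages under the relevant mass function. To get $\sigma_l$, multiply $\sigma$ by a cut-off which rises from $0$ to $1$ over the third quarter of $C_l^-$ and falls to $0$ over the second quarter of $C_l^+$. To get $\rho_l$, multiply $\rho$ by a cut-off which rises over the third quarter of $C_l^+$ and falls over the second quarter of $C_{l+1}^-$.

The two pieces that meet over $C_l^\pm$ carry there a total mass at most $|C_l^\pm|$. Let $b_l^\pm\ge0$ be a smooth bump of fixed shape and of width $\lambda/n$, whose integral is the missing mass. Keeping $\lambda$ and $n$ fixed, we take the $C_l^\pm$ so close to the ends of the gaps that
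\[
\sum_l\bigl(\|\sigma_l-\sigma_{G_l}\|_{H^k}^2+\|b_l^-\|_{H^k}^2+\|b_l^+\|_{H^k}^2\bigr)\le\lambda^2,\qquad\sum_l\|\rho_l\|_{H^k}^2\le2\lambda^{2k+3}.
\]
The compressed pieces $\tilde\rho_l=\lambda^{-1}\rho_l(\cdot/\lambda)$ then satisfy $\sum_l\|\tilde\rho_l\|_{H^k}^2\le2\lambda^2$. They are supported in intervals of total length at most $2\pi\lambda$.

\step2 Start from $\sum_l\sigma_l$. Between $M_\sigma^{-1}(G_l)$ and $M_\sigma^{-1}(G_{l+1})$, insert a new interval which carries translates of $b_l^+$, $\tilde\rho_l$ and $b_{l+1}^-$, in this order. The result has period $2\pi+O(\lambda)$ and mass $1$ per period. A dilation preserving mass turns it into $\sigma^\lambda\in\mathcal P^k$.

The bumps restore exactly the mass that was removed. So $\sigma^\lambda$ has a primitive which, up to an affine change of variable on each piece, equals $M_\sigma$ where the cut-off of $\sigma_l$ is $1$, and equals $M_\rho$ where the cut-off of $\rho_l$ is $1$. The closed interval between $C_l^+$ and $C_{l+1}^-$ is therefore of type (b) for $\sigma^\lambda$. The other points of $Z$ lie between $C_l^-$ and $C_l^+$, in a compact subset of $G_l$. They are finite in number and of type (a). By Lemma \ref{fin}, $\sigma^\lambda\in\mathcal O(\rho)$.

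\step3 Let $\lambda\to0$. The inserted pieces have total norm $O(\lambda)$. Any fixed gap $G$ is selected for small $\lambda$. Its piece is moved by an affine map tending to the identity, so it converges to $\sigma_G$ in $H^k$. The pieces have disjoint supports, so those coming from outside a large finite set of gaps have small total norm, uniformly for small $\lambda$. Hence $\sigma^\lambda\to\sigma$ in $H^k$, and $\sigma\in\mathcal O(\rho)$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
Assume (i). By Proposition \ref{orb} and Lemma \ref{grp}, there is a time-one map $\cT$ of \eqref{tr} such that $|\cT a^0(\cdot\,;0)|^2$ is close to $\rho^f$ in $H^k$. The motions (M1), (M3), (M2), (M1) form a solution of \eqref{ES} of duration $T$ which ends at $(\cT U(\hbar T)a^0,\nabla S^f)$. As $\hbar\to0$, its amplitude tends to $\cT a^0(\cdot\,;0)$ in $H^k$. Theorem \ref{red} gives (ii). Clearly (ii) implies (iii).

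Assume (iii), and fix $\e$. By \eqref{obs}, $\pa_t\rho^\hbar$ is bounded in $L^\infty_tH^{k-2}$. Along a sequence $\hbar\to0$, we thus have $\rho^\hbar\to\rho$ in $C_tH^{k-1}$ and $\pa_xS^\hbar\to u$ weakly-$*$ in $L^\infty_tH^k$. In the limit,
\[
\pa_t\rho+\pa_x(\rho u)=0,\qquad\rho(0)=\rho^0,\qquad\|\rho(T)-\rho^f\|_{H^k}\le\e .
\]
Since $u\in L^\infty_tC^{1,1/2}$, its flow consists of $C^1$ diffeomorphisms, and $\rho(T)=\Phi'\rho^0\circ\Phi$ with $\Phi$ the inverse flow. Hence $\rho^0\preceq\rho(T)$. This relation is closed, so letting $\e\to0$ gives (i). \qed

\section{Removal of vacuum for a fixed Planck constant}\label{s6}

\subsection{Rearrangement and dispersion}
Divide $\T^d$ by a fine regular grid into closed cubes, and let $\Sigma$ be the union of their faces. For a cube $Q$ and a small $\eta>0$, let $Q^\eta$ be the set of points of $Q$ at distance at least $\eta$ from $\Sigma$. The following lemma is classical in smooth ergodic theory \cite{AK}. We include a proof.

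\begin{lemma}\label{perm}
Let $d\ge2$. For every permutation $\varpi$ of the cubes, there is a smooth volume-preserving diffeomorphism $\Psi$, isotopic to the identity, with $\Psi(Q^\eta)=\varpi(Q)^\eta$ for all $Q$.
\end{lemma}

\begin{proof}
It suffices to exchange two adjacent cubes. After scaling, their union is $[-1,1]\times[-\frac12,\frac12]\times Q'$, with coordinates $(y,z)\in\R^2\times\R^{d-2}$. Let $\omega(y)=(y_1^{2r}+(2y_2)^{2r})^{1/r}$, with the integer $r$ so large that $0<\omega<1$ on the two shrunken cubes. This function is even and homogeneous of degree two. So the flow of $\nabla^\perp\omega$ commutes with dilations and with $y\mapsto-y$. Each level curve is a single orbit, and therefore the flow equals $y\mapsto-y$ at some time $t_*$.

Choose $\chi\in C_c^\infty((0,1)\times{\rm int}\,Q')$ with $\chi(\omega(y),z)=1$ on the two shrunken cubes. The field $t_*\chi(\omega(y),z)\nabla^\perp\omega(y)$ is smooth, divergence free, and supported in the interior of the union. Its time-one map exchanges the shrunken cubes.
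\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
Let $\tau=4\pi/q$ and $\Gamma=\frac{2\pi}q\Z^d/2\pi\Z^d$. The symbol $e^{-2\pi i|m|^2/q}$ of $U(\tau)$ is $q$-periodic in each variable. For odd $q$, quadratic Gauss sums have modulus $\sqrt q$. The discrete Fourier expansion of the symbol thus gives
\begin{equation}\label{talbot}
U(\tau)v(x)=\sum_{\gamma\in\Gamma}c_\gamma v(x+\gamma),\qquad|c_\gamma|=q^{-d/2},\qquad U(\tau)1=1 .
\end{equation}

\step1 Multiply $\psi$ by a positive constant so that $\|\psi\|_{L^2}=\|1\|_{L^2}$. By Lemma \ref{dom} with a constant $\beta$, an element of $\cG$ sends $\psi$ to $1+g$, where $g$ is continuous, $|g|\le3$, and $\|g\|_{L^2}$ is as small as we wish. We arrange that the compact set $K=\{|g|\ge q^{-d}\}$ has measure less than $(\pi/q)^d$.

Take a grid of mesh $\pi/(qL)$. As the integer $L$ tends to infinity, the total volume of the cubes meeting $K$ tends to the measure of $K$. We fix $L$ so that there are fewer than $L^d$ such cubes. The set $Q_*=[0,\pi/q]^d$ consists of $L^d$ cubes. Hence there is a permutation $\varpi$ with $\varpi(Q)\cap K=\emptyset$ for every cube $Q\not\subset Q_*$.

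\step2 We claim that there are diffeomorphisms $\Theta$, arbitrarily close to the identity in $C^1$, such that for every $x$ at most $d$ of the points $\Theta(x+\gamma)$, $\gamma\in\Gamma$, lie on $\Sigma$.

Let $\Theta={\rm Id}+v$, where $v$ ranges over the space $\mathcal V$ of real trigonometric polynomial vector fields of degree at most $q$ in each variable. For every $x$, the map $v\mapsto(v(x+\gamma))_{\gamma\in\Gamma}$ is onto. The set $\Sigma$ is a finite union of hypersurfaces $\{x_j={\rm const}\}$. Fix $d+1$ of them, $\Sigma_0,\dots,\Sigma_d$, possibly with repetitions, and fix distinct $\gamma_0,\dots,\gamma_d$. The conditions $\Theta(x+\gamma_i)\in\Sigma_i$ define a submanifold of codimension $d+1$ in $\T^d\times\mathcal V$. Its projection to $\mathcal V$ has measure zero. Any small $v$ outside these finitely many null sets proves the claim.

We fix $\Theta$ so close to the identity that $|(\det D\Theta)^{1/2}-1|\le\frac14q^{-d}$, and that for each $x$ at most one of the points $\Theta(x+\gamma)$ lies in $Q_*$. The latter is possible because the side of $Q_*$ is half the mesh of $\Gamma$. By compactness, there is $\eta>0$ such that, for every $x$, at most $d$ of these points are within distance $\eta$ of $\Sigma$.

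\step3 Let $\Psi$ be given by Lemma \ref{perm} for this $\eta$ and for $\varpi$. Then
\[
\psi_1=(\det D\Theta)^{1/2}\,(1+g)\circ\Psi\circ\Theta
\]
belongs to $\cG\psi$, and $|\psi_1-1|\le|g\circ\Psi\circ\Theta|+q^{-d}$. Fix $x$. For all but at most $d+1$ values of $\gamma$, the point $\Theta(x+\gamma)$ lies in some $Q^\eta$ with $Q\not\subset Q_*$, and its image under $\Psi$ is outside $K$. Therefore
\[
\sum_{\gamma\in\Gamma}|\psi_1(x+\gamma)-1|\le3(d+1)+2 .
\]
By \eqref{talbot}, $|U(\tau)\psi_1-1|\le(3d+5)q^{-d/2}<1$ everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
States without zeros are treated in \cite{N1} by optimal transport. We need only the next lemma, which we prove with a device of Dacorogna and Moser \cite{DM}.

\begin{lemma}\label{const}
Let $s>d/2$, and let $\psi\in H^s$ satisfy $\re\psi>0$. The $H^s$ closure of $\cG\psi$ contains the positive constant with the same $L^2$ norm as $\psi$.
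\end{lemma}

\begin{proof}
This closure is invariant under $\cG$. It contains $|\psi|$, since $\arg\psi\in H^s$ is a limit of smooth phases. Let $\rho=|\psi|^2$. The map $v\mapsto\det(I+Dv)-1$ is smooth from $H^{s+1}(\T^d;\R^d)$ to the mean-zero subspace of $H^s$. Its differential at $0$ is $\dv$, which is onto. Choose a smooth $\tilde\rho>0$ such that $\rho/\tilde\rho$ has mean $1$ and is close to $1$ in $H^s$. By the implicit function theorem, $\rho=\tilde\rho\det D\Phi$ for an $H^{s+1}$ diffeomorphism $\Phi$ near the identity. Thus
\[
(\det D\Phi^{-1})^{1/2}\,|\psi|\circ\Phi^{-1}=\tilde\rho^{1/2}\circ\Phi^{-1}\in H^{s+1}.
\]
Approximating $\Phi^{-1}$ by smooth diffeomorphisms, we see that this positive function lies in the closure. Repeating the argument with $s+1$ gives a positive element of $H^{s+2}$ in the closure. Lemma \ref{moser}, with $k=s+1$, joins it to the constant. By Proposition \ref{cont}, the inputs of that lemma can be replaced by smooth ones with an arbitrarily small error.
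\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We may assume that $\psi^0\ne0$ and that $\psi^f$ is smooth. Write $\psi\xrightarrow{t}\psi'$ if $\psi'$ is a limit in $H^s$ of final states of solutions of \eqref{ES1} which start at $\psi$ and have duration $t$. By Theorem \ref{dep}(ii), arrows can be composed, and their durations add. By Lemma \ref{grp}, $\psi\xrightarrow0\psi'$ for every $\psi'$ in the closure of $\cG\psi$. By (M3), $\psi\xrightarrow tU(t)\psi$.

Choose $q$ as in Proposition \ref{zero}, so large that $\tau=4\pi/q<T/2$. There are $\cT_0,\cT_1\in\cG$ such that
\[
\zeta_0=U(\tau)\cT_0\psi^0\quad\text{and}\quad\zeta_1=\overline{U(\tau)\cT_1\overline{\psi^f}}
\]
have positive real parts. The function $\zeta_1$ is smooth, and $U(\tau)\zeta_1=\overline{\cT_1\overline{\psi^f}}$ belongs to $\cG\psi^f$. Let $c$ be the positive constant with the same $L^2$ norm as $\psi^0$. Using Lemma \ref{const} to go from $\zeta_0$ to $c$, and Lemma \ref{moser} to go from $c$ to $\zeta_1$, we obtain
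\[
\psi^0\xrightarrow0\cT_0\psi^0\xrightarrow\tau\zeta_0\xrightarrow0c\xrightarrow{T-2\tau}c\xrightarrow0\zeta_1\xrightarrow\tau U(\tau)\zeta_1\xrightarrow0\psi^f .
\]
The total duration is $T$, and Theorem \ref{red}(ii) completes the proof.
\end{proof}

\end{document}
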